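\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,a4wide,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
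\newcommand{\fm}{\mathfrak{m}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SL}{SL}

\title[Symplectic leaves of flag varieties and Kodaira cycles]{Symplectic leaves of flag varieties and equivariant bundles on Kodaira cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every partial flag variety $G/P$, with the standard Poisson structure twisted by a Coxeter element, we realize the moduli stack of symplectic leaves as an open substack of the stack of $G$-bundles on a Kodaira cycle that are equivariant under a finite cyclic group. This answers a question of Hua and Polishchuk, who treated Grassmannians using ordinary vector bundles. We show that ordinary bundles do not suffice in general, even in type $A$ and whatever the twist. We also classify the symplectic leaves of $G/P$ for every torus twist of the standard structure, including the trivial one.
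\end{abstract}

\maketitle

\section{Introduction}

Projected Richardson varieties (see Section \ref{sec: orbits}) play the same role in a partial flag variety $X=G/P$ as positroid varieties do in a Grassmannian. Their geometry is developed in \cite{KLS}. They form a stratification
\begin{equation}\label{eq: strat}
X=\bigsqcup_{w\in W^P,\ v\le w}X_{v,w},
\end{equation}
where $W^P$ is the set of minimal coset representatives in the Weyl group $W$ and $\le$ is the Bruhat order.

Goodearl and Yakimov \cite{GY} proved that these strata are the orbits of symplectic leaves of the standard Poisson structure under the maximal torus $T$. For $P=B$, Yakimov \cite{Ya}, building on Evens and Lu \cite{EL}, found the dimension of the leaves and a maximal independent set of Casimir functions on each stratum; see also \cite{LM}. This does not yet determine the leaves, because the level sets may be disconnected. For the group $G$ the leaves were determined by Kogan and Zelevinsky \cite{KZ}, and for generalized double Bruhat cells by Lu, Mouquin and Yu \cite{LMY}.

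Hua and Polishchuk \cite{HP} went further for Grassmannians, equipped with one particular twist of the standard structure. They showed that the leaves in a positroid variety are the fibers of a smooth surjection onto a torus \cite[Theorem 7.1.2]{HP}, and that these tori fit together into an open substack of the stack of vector bundles on the Kodaira cycle $C^n$ of $n$ projective lines. They asked for a generalization to arbitrary partial flag varieties, and noted that the problem was open already in type $A$ \cite[Remark 7.1.3]{HP}.

We give such a generalization for all $G$ and $P$. The twist used in \cite{HP} is the Cayley transform of a Coxeter element $c$, so it makes sense in every type; these Cayley transforms appear in the work of Sevostyanov \cite{Se}. For this twist we prove that a moduli stack of symplectic leaves of $X$ is given, after rigidification along the center of $G$, by an open substack of the stack of $\Gamma$-equivariant $G$-bundles on $C^2$, where $\Gamma$ is a finite cyclic group (see Theorem \ref{thm: main}). The stratum $X_{v,w}$ contributes a torus of dimension $\dim\ker(1-v^{-1}cw)$. The theorem also covers some Belavin--Drinfeld structures that are not $T$-invariant, such as the Cremmer--Gervais structure. For the untwisted standard structure the same construction parametrizes the leaves modulo the $2$-torsion of $T$.

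The leaves themselves can be found for every twist, that is, for every skew-symmetric operator $\theta$ on $\ft=\Lie T$. We show that the leaves in $X_{v,w}$ are the fibers of an explicit surjection onto
\begin{equation}\label{eq: A}
A_{v,w}=\ft\big/(\La_{v,w}+\im\phi_{v,w}),\qquad \phi_{v,w}=w^{-1}(\theta+\hf)-v^{-1}(\theta-\hf),
\end{equation}
where $\La_{v,w}$ is the lattice spanned by the coroots labeling the covering relations in the Bruhat interval $[v,w]$ (see Theorem \ref{thm: leaves}). For rational $\theta$, and in particular for $\theta=0$, this is a smooth morphism onto an algebraic torus.

It is natural to ask whether $\Gamma$ can be removed. On the level of isomorphism classes it can: the leaves of a Coxeter twist are distinguished by ordinary $G$-bundles on $C^3$. On the level of stacks it cannot. For the twist of \cite{HP} and flags with at least four steps, no stack of leaves, in the sense of Definition \ref{def: stack}, is a substack of a stack of principal bundles with connected reductive structure group on a Kodaira cycle. For full flags in $\C^n$ with $n$ large, the same holds for every twist (see Theorem \ref{thm: nogo}).

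Here is the plan. Section \ref{sec: poisson} introduces the Poisson structures and a double coset stack that controls their leaves. In Section \ref{sec: bundles} we interpret this stack in terms of bundles. Section \ref{sec: bruhat} contains a lemma on Bruhat intervals, and Section \ref{sec: strata} studies the strata $X_{v,w}$. The three theorems above are proved in Section \ref{sec: appl}. The proofs use neither derived geometry nor the results of \cite{HP}.

The ground field is $\C$ throughout.

\section{Poisson structures on flag varieties}\label{sec: poisson}

\subsection{Bivector fields defined by $r$-matrices}

Let $G$ be a connected, simply connected semisimple group with center $Z$. Fix a nondegenerate invariant symmetric form $(\cdot,\cdot)$ on $\fg$; for $\SL_n$ we take the trace form. Let $B=TN$ and $B_-=TN_-$ be opposite Borel subgroups, let $P=LU\supset B$ be a parabolic subgroup with Levi factor $L\supset T$, and put $X=G/P$. If $p$ lies in a parabolic subgroup containing $T$, then $[p]$ denotes its Levi component. The map $e:\ft\to T$, $e(h)=\exp(2\pi\sqrt{-1}\,h)$, has as kernel the coroot lattice $\La$, and $e^{-1}(Z)$ is the coweight lattice $\La_{\ad}$. We write $G_\Delta\subset G\times G$ for the diagonal.

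By an \emph{$r$-matrix} we mean a skew-symmetric operator $R$ on $\fg$ such that
\[
\fg_R=\{(R\xi+\hf\xi,\ R\xi-\hf\xi)\mid\xi\in\fg\}\subset\fg\oplus\fg
\]
is a Lie subalgebra. The $\fg_R$ are exactly the subalgebras that are complementary to the diagonal and Lagrangian for the difference of the forms on the two summands. In terms of $\xi$, the bracket of $\fg_R$ is $[R\xi,\xi']+[\xi,R\xi']$.

For $x\in X$ let $\fp_x\subset\fg$ be the stabilizer and $\fu_x=\fp_x^\perp$ its nilradical, so that $T_x^*X=\fu_x$. Define a bivector field $\pi$ on $X$ by
\[
\pi(\xi,\xi')=(R\xi,\xi'),\qquad \xi,\xi'\in\fu_x .
\]
Thus $\pi^\sharp(\xi)=(R\xi)_X(x)$, where $\eta_X$ is the vector field generated by $\eta\in\fg$.

We use two families of $r$-matrices. For the first, let $\theta$ be a skew-symmetric operator on $\ft$, put $\theta_\pm=\theta\pm\hf$, and let $R$ act by $\hf$ on $\fn$, by $-\hf$ on $\fn_-$ and by $\theta$ on $\ft$. Then
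\begin{equation}\label{eq: gR}
\fg_R=(\fn\oplus\fn_-)\oplus\{(\theta_+h,\theta_-h)\mid h\in\ft\}.
\end{equation}
The resulting bivector $\pi^\theta$ is the \emph{$\theta$-twist} of the standard Poisson structure $\pi^0$. We call $\theta$ \emph{rational} if it preserves $\La\otimes\Q$.

For the second family, call a pair $(\sigma,I)$ \emph{admissible} if $\sigma$ is an automorphism of the root system that preserves the form and has no nonzero fixed vector in $\ft$, and $I$ is a set of simple roots such that $\sigma(I)$ also consists of simple roots. Lift $\sigma$ to an automorphism of $(G,T)$, denoted by the same letter; if $\sigma\in W$, take conjugation by a representative $\dot\sigma$. Let $P_1\supset B$ and $P_2\supset B_-$ be the parabolic subgroups whose Levi factors $L_1$, $L_2$ have simple roots $I$, $\sigma(I)$. Put
\begin{equation}\label{eq: G*}
G^*=\{(p_1,p_2)\in P_1\times P_2\mid [p_2]=\sigma[p_1]\}.
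\end{equation}
A \emph{Coxeter element} is any conjugate of the product of the simple reflections.

\begin{lem}\label{lem: pair}
For an admissible pair, $\Lie G^*=\fg_R$ for an $r$-matrix $R$, and $G^*\cap G_\Delta$ is the finite group $T^\sigma$. A Coxeter element $c$ satisfies $(1-c)\La_{\ad}=\La$, so it has no nonzero fixed vector and $T^c=Z$.
\end{lem}

\begin{proof}
The subalgebra $\Lie G^*$ is isotropic of dimension $\dim\fg$. Let $K=G^*\cap G_\Delta$. Since $\sigma:L_1\to L_2$ preserves the heights of roots, $K$ is normalized by the cocharacter $2\rho^\vee$, the sum of the positive coroots. So $\Lie K$ is graded by height. Its part of degree zero is $\ft^\sigma=0$.

Suppose that $0\neq\xi\in\Lie K$ is homogeneous of nonzero degree, and let $\Sigma$ be the set of roots occurring in $\xi$. If the degree is positive, then $\xi\in\Lie L_2$, and \eqref{eq: G*} gives $\Sigma\subset\sigma\Sigma$. If it is negative, then $\xi\in\Lie L_1$ and $\sigma\Sigma\subset\Sigma$. In both cases the sum of the roots in $\Sigma$ is nonzero and fixed by $\sigma$, which is impossible. Hence $K$ is finite, and $\Lie G^*$ is complementary to the diagonal. Being finite, $K$ is centralized by $2\rho^\vee$. Thus $K\subset T$, and so $K=T^\sigma$.

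For $c=s_1\cdots s_r$ and a fundamental coweight $\omega_j^\vee$ we have $(1-c)\omega_j^\vee=s_1\cdots s_{j-1}\alpha_j^\vee$. These vectors are unitriangular with respect to the simple coroots, so they form a basis of $\La$.
\end{proof}

We denote the corresponding bivector by $\pi_{\sigma,I}$, and by $\pi_\sigma$ if $I=\emptyset$. Comparing \eqref{eq: gR} with \eqref{eq: G*}, we see that $\pi_\sigma=\pi^\theta$, where
\begin{equation}\label{eq: cayley}
\theta=\frac12\cdot\frac{1+\sigma}{1-\sigma},\qquad \theta_+=(1-\sigma)^{-1},\qquad\theta_-=\sigma\theta_+ .
\end{equation}

\begin{example}\label{ex: HP}
The standard structure is $\pi_{-1}$. For $G=\SL_n$, the bivector used in \cite[Section 3.2]{HP} is induced by
\[
\sum_{i<j}E_{ij}\wedge E_{ji}+\sum_{i<j}\eps_i\wedge\eps_j,\qquad \eps_i=E_{ii}.
\]
After multiplication by $-\hf$ it becomes $\pi^\theta$ with $\theta_+(\eps_i-\eps_{i+1})\equiv-\eps_{i+1}$ and $\theta_-(\eps_i-\eps_{i+1})\equiv-\eps_i$ modulo scalar matrices. This is $\pi_c$ for the Coxeter element $c(j)=j-1 \bmod n$. The same $c$ with $I=\{\alpha_2,\ldots,\alpha_{n-1}\}$ gives the Cremmer--Gervais structure.
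\end{example}

\subsection{Stacks of symplectic leaves}

\begin{definition}\label{def: stack}
A \emph{stack of symplectic leaves} of a smooth Poisson variety $X$ is an algebraic stack $\cL$ together with a smooth surjection $X\to\cL$ with connected geometric fibers, such that the Lie algebroid of the groupoid $X\times_\cL X\rightrightarrows X$ is isomorphic to the cotangent Lie algebroid of $X$.
\end{definition}

In this situation the isomorphism classes of $\C$-points of $\cL$ correspond bijectively to the leaves. The Lie algebra of the automorphism group of the image of $x$ is the \emph{conormal Lie algebra} $\fk_x=\ker\pi_x^\sharp$.

Let
\[
Q=\{(p_1,p_2)\in P\times P\mid [p_1]=[p_2]\},\qquad Y=(G\times G)/Q .
\]
We identify $X$ with the closed $G_\Delta$-orbit of the base point of $Y$. The description of leaves as intersections of orbits in such a double is a standard method, see \cite{EL,LY}, and groupoids integrating Poisson structures on flag varieties are constructed in \cite{BIL,Al}. We prove the form of this description that we need.

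\begin{lem}\label{lem: algebroid}
Let $R$ be an $r$-matrix. The action of $\fg_R$ on $Y$ is transversal to $X$, the bivector $\pi$ is Poisson, and the restriction to $X$ of the action algebroid is the cotangent algebroid of $\pi$. In particular, the leaf through $x$ has tangent space $T_xX\cap\fg_R\cdot x$, and $\fk_x$ is isomorphic to the stabilizer of $x$ in $\fg_R$.
\end{lem}

\begin{proof}
Transversality holds because $\fg_R$ is complementary to the diagonal. The stabilizer of $x\in X$ in $\fg\oplus\fg$ consists of the pairs $(\eta_1,\eta_2)\in\fp_x\oplus\fp_x$ with $\eta_1-\eta_2\in\fu_x$. Therefore $(R\xi+\hf\xi,R\xi-\hf\xi)$ is tangent to $X$ at $x$ if and only if $\xi\in\fu_x$. In that case $(\hf\xi,-\hf\xi)$ stabilizes $x$, so the tangent vector is $\pi^\sharp(\xi)$. Thus the restricted algebroid is the bundle $T^*X\subset X\times\fg$ with anchor $\pi^\sharp$. Since $[\eta_X,\zeta_X]=-[\eta,\zeta]_X$, the bracket of two sections, viewed as $\fg$-valued functions, is
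\[
\pi^\sharp(\xi)\,\xi'-\pi^\sharp(\xi')\,\xi-[R\xi,\xi']-[\xi,R\xi'].
\]

For a local function $f$ let $\xi_f$ be the section $df$, so that $(\xi_f,\eta)=\eta_Xf$. Commuting $\eta_X$ with $\zeta_X$ gives $(\eta_X\xi_f,\zeta)=(\zeta_X\xi_f-[\zeta,\xi_f],\eta)$. Hence
\begin{align*}
\eta_X\{f,g\}&=(\eta_X\xi_g,R\xi_f)-(\eta_X\xi_f,R\xi_g)\\
&=\big(\pi^\sharp(\xi_f)\xi_g-\pi^\sharp(\xi_g)\xi_f-[R\xi_f,\xi_g]-[\xi_f,R\xi_g],\ \eta\big).
\end{align*}
So the bracket of $df$ and $dg$ is $d\{f,g\}$. Applying the anchor gives the Jacobi identity, and the algebroid is the cotangent one.
\end{proof}

The connectedness argument in the next theorem is modeled on that of \cite[Theorem 4.2.5]{HP}, where a fiber is dominated by an open subset of a vector space.

\begin{thm}\label{thm: fibration}
Suppose that $\fg_R$ is the Lie algebra of a connected algebraic subgroup $G^*\subset G\times G$. Let $K$ be the finite group $G^*\cap G_\Delta$, let $\cM=[G^*\backslash Y]$, and let $q:X\to\cM$ be the natural morphism.
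\begin{enumerate}
\item[$(1)$] The morphism $q$ is smooth. One has $q(x)\cong q(x')$ if and only if an element of $K$ takes the leaf through $x$ to the leaf through $x'$.
\item[$(2)$] If $K\subset Z$, then $K$ acts trivially on $Y$, and the open image of $X$ in $[(G^*/K)\backslash Y]$ is a stack of symplectic leaves.
\item[$(3)$] In general, $X$ has a stack of symplectic leaves that is \'etale over $\cM$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem: algebroid}, the map $G^*\times X\to Y$ is smooth, so $q$ is smooth. The same lemma shows that $X\times_\cM X$ has the required algebroid, and that the leaves are the connected components of the intersections $X\cap G^*y$.

The fiber of $q$ over $y=dQ$ is $F=\{g\in G^*\mid gy\in X\}$. Consider
\[
\widetilde F=\{(h,g,r)\in G_\Delta\times G^*\times Q\mid gd=hr\}.
\]
It is a $P$-torsor over $F$. The map $G_\Delta\times G^*\to G\times G$, $(h,g)\mapsto h^{-1}g$, is a $K$-torsor over an open subset $\Omega$. So $\widetilde F$ is also a $K$-torsor over $Q\cap\Omega d$. The two actions commute, and therefore
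\[
K\backslash F\cong P\backslash(Q\cap\Omega d).
\]
This is an open subset of the affine space $P\backslash Q\cong U$, so it is connected if it is nonempty. Since $F$ surjects $K$-equivariantly onto $X\cap G^*y$, we get $(1)$. In case $(2)$ the group $K$ is central and lies in $Q$, and the fiber of $X\to[(G^*/K)\backslash Y]$ is $K\backslash F$.

For $(3)$, recall that a smooth morphism of finite type factors, compatibly with base change, into a smooth surjection with connected geometric fibers followed by an \'etale morphism \cite[Th\'eor\`eme 2.5.2]{Ro}. Apply this to $q$. The new groupoid is open in $X\times_\cM X$, so it has the same algebroid.
\end{proof}

\section{Principal bundles over Kodaira cycles}\label{sec: bundles}

\subsection{Equivariant bundles on $C^2$}\label{sec: equiv}

Fix an admissible pair $(\sigma,I)$, and let $G^*$ be given by \eqref{eq: G*}. For a cocharacter $\la$ of $T$ write $z^\la=\la(z)$. Let $P(\la)$ be the parabolic subgroup whose points $g$, over any ring, are those for which $z^\la gz^{-\la}$ is regular at $z=0$. The value at $z=0$ is then $[g]$.

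Choose $\rho_1,\rho_2,\rho_3\in\La$ with $P(\rho_1)=P_1$, $P(\rho_2)=P_2$ and $P(\rho_3)=P$. For an integer $a>1$ set
\[
m=a^2-1,\qquad \la_1=a\rho_1+\sigma^{-1}\rho_2,\qquad\la_2=\sigma\rho_1+a\rho_2,\qquad\nu=(a+1)\rho_3 .
\]
Then
\begin{equation}\label{eq: cong}
a\la_2\equiv\sigma\la_1,\qquad a\nu\equiv\nu\pmod{m\La}.
\end{equation}
The roots of $L_i$ vanish on both summands of $\la_i$, so $P(\la_i)=P_i$ for large $a$. Fix a faithful representation of $G$. The cocharacters grow linearly in $a$, while $m$ grows quadratically. So we can fix $a$ such that $P(\la_i)=P_i$ and, for each of $\la_1,\la_2,\nu$, any two weights in this representation differ by less than $m$.

Let $C=C^2$ be obtained from two copies $C_1,C_2$ of $\PP^1$ by gluing $0$ to $0$ and $\infty$ to $\infty$. We let $\zeta\in\Gamma=\mu_m$ act on $C_i$ by multiplication by $\zeta_i$, where $\zeta_1=\zeta$ and $\zeta_2=\zeta^a$. Both actions are faithful. The quotient $[C/\Gamma]$ is a stacky cycle with non-balanced nodes, of the kind studied by Lekili and Polishchuk \cite{LP}.

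Let $\cG$ be the group scheme on $C$ obtained by gluing $G\times C_1$ to $G\times C_2$ by $\sigma$ at $0$ and by the identity at $\infty$. Denote by $\Bun^\Gamma_\cG(C)$ the stack of $\Gamma$-equivariant $\cG$-torsors. It is a smooth algebraic stack, and the first-order deformations of $E$ are classified by $H^1(C,\ad E)^\Gamma$. If $\sigma\in W$, then $\cG$ is the automorphism group scheme of the equivariant $G$-bundle obtained by gluing two trivial bundles by $\dot\sigma$ and $1$. In this case $\Bun^\Gamma_\cG(C)$ is isomorphic to the stack $\Bun^\Gamma_G(C)$ of equivariant $G$-bundles.

For $d=(g_1,g_2)\in G\times G$, glue the trivial $\cG$-torsors on $C\setminus\{\infty\}$ and $C\setminus\{0\}$ by the transition functions
\[
z^{\la_i}\,g_i\,z^{\nu}\quad\text{on }C_i\setminus\{0,\infty\},
\]
which go from the second chart to the first. Let $\zeta\in\Gamma$ act over $C_i$ by left multiplication by $\la_i(\zeta_i)$ in the first chart and by $\nu(\zeta_i)^{-1}$ in the second. These actions agree on the overlap, and by \eqref{eq: cong} they respect the gluing at both nodes. We obtain an equivariant torsor $E(d)$.

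\begin{thm}\label{thm: open}
The family $E(d)$ defines an open immersion
\[
\cM=[G^*\backslash(G\times G)/Q]\longrightarrow\Bun^\Gamma_\cG(C).
\]
\end{thm}

\begin{proof}
\textbf{Step 1}. We compute the isomorphisms $E(d)\to E(d')$ over an arbitrary $\C$-algebra $A$. Such an isomorphism consists of $h_i\in G(A[z])$ and $h_i'\in G(A[z^{-1}])$, $i=1,2$, that are compatible with $\Gamma$ and satisfy
\[
h_i\,z^{\la_i}g_iz^\nu=z^{\la_i}g_i'z^\nu\,h_i',\qquad h_2(0)=\sigma h_1(0),\qquad h_1'(\infty)=h_2'(\infty).
\]
Put $k_i=z^{-\la_i}h_iz^{\la_i}$ and $k_i'=z^\nu h_i'z^{-\nu}$. The first equation becomes $k_ig_i=g_i'k_i'$. Compatibility with $\Gamma$ says that $k_i$ and $k_i'$ depend only on $z^m$. By the choice of $a$, the matrix entries of $k_i$ have poles of order less than $m$ at $0$, so they lie in $A[z^m]$. Likewise the entries of $k_i'$ lie in $A[z^{-m}]$. Hence $k_i$ and $k_i'$ are constant.

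Now the regularity of $h_i$ and $h_i'$ means that $k_i\in P_i$ and $k_i'\in P$. The conditions at the nodes mean that $k=(k_1,k_2)\in G^*$ and $k'=(k_1',k_2')\in Q$. So the isomorphisms are the pairs $(k,k')\in G^*(A)\times Q(A)$ with $kd=d'k'$. Thus the family descends to a monomorphism $\cM\to\Bun^\Gamma_\cG(C)$.

\medskip\noindent
\textbf{Step 2}. We compute $H^1(C,\ad E(d))^\Gamma$ using the two affine charts. In the first chart, an invariant \v Cech $1$-cochain has the form $(\Ad(z^{\la_i})\xi_i)_{i=1,2}$ with $\xi_i\in\fg[z^m,z^{-m}]$. The terms of $\xi_i$ of positive degree extend to $0$ and vanish there. Those of negative degree extend to $\infty$ and vanish there. Hence every class is represented by constants $\xi_1,\xi_2$, and this is the class of the deformation $g_i\mapsto(1+\varepsilon\xi_i)g_i$.

So the Kodaira--Spencer map of the family is surjective, and our morphism is smooth. A smooth monomorphism is an open immersion.
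\end{proof}

\subsection{Ordinary bundles on $C^3$}

Assume that $\sigma\in W$. Let $E_i$, $i=1,2,3$, be the $G$-bundle on $\PP^1$ induced from $\OO(1)$ by $\rho_i$, and trivialize its fibers at $0$ and $\infty$ by trivializing those of $\OO(1)$. For $d=(g_1,g_2)$ glue these bundles by
\[
\dot\sigma:E_1|_\infty\to E_2|_\infty,\qquad g_1:E_3|_0\to E_1|_0,\qquad g_2:E_3|_\infty\to E_2|_0 .
\]
This gives a $G$-bundle $E'(d)$ on $C^3$.

\begin{prop}\label{prop: C3}
One has $E'(d)\cong E'(d')$ if and only if $d'\in G^*dQ$.
\end{prop}

\begin{proof}
An automorphism of $E_i$ preserves the Harder--Narasimhan reduction to $P(\rho_i)$, and its Levi component is constant. The root subbundles of the nilradical have positive degree, so their sections take arbitrary values at two points. Therefore the values of automorphisms at $0$ and $\infty$ are exactly the pairs $(p_i,p_i')\in P(\rho_i)^2$ with $[p_i]=[p_i']$.

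Consequently $E'(d)\cong E'(d')$ if and only if there are three such pairs with $p_2'=\sigma p_1'$ and $(p_1,p_2)\,d=d'\,(p_3,p_3')$. The parabolic subgroups $P_1$ and $\sigma^{-1}P_2$ have the same Levi factor $L_1$. So, given $p_1$ and $p_2$, suitable $p_1',p_2'$ exist if and only if $[p_2]=\sigma[p_1]$.
\end{proof}

\subsection{Automorphisms of ordinary bundles}

Let $\fk$ be a finite-dimensional Lie algebra. Decompose it into generalized weight spaces $\fk_\la$ for a Cartan subalgebra, and put
\[
\delta(\la)=\dim\fk_\la-\dim\fk_{-\la}.
\]
We say that $\fk$ has \emph{property $(*)$} if the following two conditions hold.
\begin{itemize}
\item The rational span and the complex span of the weights have the same dimension.
\item There is a $\Q$-valued linear function $\ell$ on the rational span such that $\sgn\delta(\la)=\sgn\ell(\la)$ whenever $\la$ or $-\la$ is a weight.
\end{itemize}
Cartan subalgebras are conjugate and contain the center. So this property depends only on $\fk$ and passes to quotients by central subspaces.

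\begin{lem}\label{lem: star}
Let $C$ be a connected reduced projective Gorenstein curve with $\omega_C\cong\OO_C$, let $H$ be a connected reductive group, and let $E$ be an $H$-bundle on $C$. Then $H^0(C,\ad E)$ has property $(*)$.
\end{lem}

\begin{proof}
Let $S$ be a maximal torus of the linear algebraic group $\Aut(E)$. The centralizer of $S$ in $H^0(C,\ad E)$ is a Cartan subalgebra, and its weights are those of $S$. This gives the first condition.

We use the Levi reduction defined by $S$, as in \cite{BBN}. Each point of $E$ gives a homomorphism $S\to H$ describing the action on its fiber. By rigidity of tori these homomorphisms are all conjugate, and hence injective. Fixing one of them reduces $E$ to an $M$-bundle $E_M$, where $M=Z_H(S)$. The connected center of $M$ contains $S$ and acts faithfully on $E$, so it equals $S$. Hence restriction identifies $X^*(M)_\Q$ with $X^*(S)_\Q$. The total degrees of the line bundles associated with $E_M$ thus define a linear function $\ell$ on $X^*(S)_\Q$.

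Write $\ad E=\bigoplus V_\la$, where $V_\la$ is associated with the $S$-weight space $\fh_\la\subset\Lie H$. The character $\det\fh_\la$ of $M$ restricts to $(\rk V_\la)\la$ on $S$, and $V_{-\la}\cong V_\la^\vee$. By Serre duality and Riemann--Roch,
\[
\delta(\la)=h^0(V_\la)-h^1(V_\la)=\deg V_\la=(\rk V_\la)\,\ell(\la).
\]
Finally, $\rk V_\la>0$ if $\la$ or $-\la$ is a weight.
\end{proof}

\section{Bruhat intervals and coroot lattices}\label{sec: bruhat}

\subsection{The lattice of an interval}

For $v\le w$ let $\La_{v,w}\subset\La$ be spanned by the coroots $\beta^\vee$ for which there is a covering relation $u\lessdot us_\beta$ inside $[v,w]$. In type $A$, such spans occur in the study of Bruhat interval polytopes \cite{TW}. We use the lifting property \cite[Proposition 2.2.7]{BB}: if $s$ is a simple reflection, $u\le u'$, $us>u$ and $u's<u'$, then $us\le u'$ and $u\le u's$.

\begin{lem}\label{lem: recursion}
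Let $v\le w$, and let $s=s_\alpha$ be a simple reflection with $ws<w$.
\begin{enumerate}
\item[$(1)$] If $vs>v$, then $\La_{v,w}=\La_{v,ws}+\Z\alpha^\vee=\La_{vs,w}+\Z\alpha^\vee$.
\item[$(2)$] If $vs<v$, then $\La_{v,w}=s\La_{vs,ws}$.
\end{enumerate}
\end{lem}

\begin{proof}
$(1)$ Since $v\le ws\lessdot w$, we have $\La_{v,ws}+\Z\alpha^\vee\subset\La_{v,w}$. Conversely, let $u\lessdot u'=us_\beta$ lie in $[v,w]$. If $u's>u'$, then this covering lies in $[v,ws]$. If $u's<u'$ and $us>u$, then $u'=us$, so $\beta=\pm\alpha$. If $u's<u'$ and $us<u$, then $us\lessdot u's$ lies in $[v,ws]$, and its coroot $s\beta^\vee$ is congruent to $\beta^\vee$ modulo $\alpha^\vee$. This proves the first equality. The second follows by applying the order-reversing map $u\mapsto w_0u$, which preserves the labels.

$(2)$ If $v\le ws$, then both $\La_{v,w}$ and $\La_{vs,ws}$ contain $\alpha^\vee$, so they are $s$-stable. By $(1)$ both are equal to $\La_{vs,w}$. If $v\not\le ws$, then the lifting property gives $us<u$ for all $u\in[v,w]$, and $us>u$ for all $u\in[vs,ws]$. Hence $u\mapsto us$ is an isomorphism between these intervals, and it changes the labels by $s$.
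\end{proof}

\section{Projected Richardson varieties and Borel orbits}\label{sec: strata}

\subsection{Orbits of $B\times B_-$ in $Y$}\label{sec: orbits}

Put $N_w=N\cap\dot wN_-\dot w^{-1}$. The open Richardson variety $(B\dot wB\cap B_-\dot vB)/B$ can be identified with
\[
\cR_{v,w}=N_w\dot w\cap B_-\dot vB .
\]
It is nonempty exactly when $v\le w$. It is then smooth and irreducible, and its dimension is the difference of the lengths of $w$ and $v$; see \cite{De,KLS}. For $w\in W^P$ it maps isomorphically onto a locally closed subvariety $X_{v,w}\subset X$, the \emph{projected Richardson variety}.

Let $w\in W^P$. The preimage of the Schubert cell $B\dot wP/P$ under the first projection $Y\to X$ is isomorphic to $N_w\times G/U$, by $(n,gU)\mapsto(n\dot w,g)Q$. In these coordinates define
\[
Y_{v,w}=N_w\times B_-\dot vB/U,\qquad \tau:Y_{v,w}\to T,\quad \tau(n,gU)=t^{-1}\ \text{ for } g\in N_-\dot v\,tN .
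\]
The sets $Y_{v,w}$, with $w\in W^P$ and $v\in W$, partition $Y$, and $X\cap Y_{v,w}=X_{v,w}$. This gives \eqref{eq: strat}.

\begin{lem}\label{lem: tau}
Each $Y_{v,w}$ is an orbit of $B\times B_-$, the fibers of $\tau$ are orbits of $N\times N_-$, and
\begin{equation}\label{eq: tau}
\tau\big((t_1,t_2)y\big)=w^{-1}(t_1)\,v^{-1}(t_2)^{-1}\,\tau(y)\qquad\text{for }t_1,t_2\in T .
\end{equation}
\end{lem}

\begin{proof}
Given $(b_1,b_2)\in B\times B_-$ and $n\in N_w$, write $b_1n\dot w=n'\dot wb$ with $n'\in N_w$ and $b\in B$. The $T$-components satisfy $[b]=w^{-1}[b_1]$, and
\[
(b_1,b_2)\cdot(n,gU)=(n',\,b_2gb^{-1}U).
\]
So $Y_{v,w}$ is stable, $\tau$ is invariant under $N\times N_-$, and \eqref{eq: tau} holds. Using $N_w$ we can make $n=1$. Since $w\in W^P$, the group $\dot w(N\cap L)\dot w^{-1}$ lies in $N$. It keeps $n=1$ and multiplies $g$ on the right by $N\cap L$. As $N=(N\cap L)U$, the group $N\times N_-$ is transitive on each fiber of $\tau$. By \eqref{eq: tau}, $T\times T$ permutes the fibers transitively.
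\end{proof}

\begin{prop}\label{prop: conormal}
For the Poisson structure $\pi^\theta$ and $x\in X_{v,w}$ one has $\fk_x\cong\fs_{v,w}\ltimes\fm$, where
\[
\fs_{v,w}=\{h\in\ft\mid (wh,vh)=(\theta_+\xi,\theta_-\xi)\text{ for some }\xi\in\ft\}
\]
and $\fm$ is a nilpotent ideal. The weights of $\fs_{v,w}$ on $\fm$ are the restrictions of the roots in the multiset
\begin{equation}\label{eq: weights}
\{\alpha\text{ a root of }U\mid w\alpha>0\}\ \sqcup\ \{\alpha>0\mid v\alpha<0\}.
\end{equation}
\end{prop}

\begin{proof}
The group $B\times B_-$ normalizes $\fg_R$ and moves $x$ to $(\dot w,\dot v)Q$. By Lemma \ref{lem: algebroid}, $\fk_x$ is isomorphic to the intersection of $\Ad(\dot w,\dot v)^{-1}\fg_R$ with $\Lie Q$. The latter is the sum of $\Lie(U\times U)$ and the diagonal copy of $\Lie L$. By \eqref{eq: gR}, the intersection is spanned by the diagonal copy of $\fs_{v,w}$ and the following root vectors: $(e_\alpha,0)$ for roots of $U$ with $w\alpha>0$; $(0,e_\alpha)$ for roots of $U$ with $v\alpha<0$; and $(e_\alpha,e_\alpha)$ for roots of $L$ with $w\alpha>0>v\alpha$. For a root of $L$, the condition $w\alpha>0$ is equivalent to $\alpha>0$.
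\end{proof}

The centralizer of $\fs_{v,w}$ is a Cartan subalgebra of $\fk_x$. So property $(*)$ can be tested on the weights \eqref{eq: weights}.

\subsection{Monodromy of $\log\tau$}

We identify $\pi_1(T)$ with $\La$ by means of $e$.

\begin{prop}\label{prop: monodromy}
The image of $\tau_*:\pi_1(X_{v,w})\to\La$ is $\La_{v,w}$. It contains $(w^{-1}-v^{-1})\La_{\ad}$.
\end{prop}

\begin{proof}
The map $\tau:\cR_{v,w}\to T$ does not depend on $P$, and a change of $\dot v$ or $\dot w$ only translates it. So we may take $P=B$ and argue by induction on the length of $w$, following Deodhar's recursion \cite{De}. The case $w=1$ is trivial.

Let $s=s_\alpha$ be simple with $w'=ws<w$, and take $\dot w=\dot w'\dot s$. Let $x_\alpha:\C\to N$ be the root subgroup. Every $g\in N_w\dot w$ is uniquely of the form $g'x_\alpha(z')\dot s$ with $g'\in N_{w'}\dot w'$ and $z'\in\C$. Suppose that $g'\in N_-\dot u\,t'N$. Then
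\[
g\in N_-\dot u\,t'x_\alpha(z)\dot sN
\]
for some $z$. If $us<u$, then $\dot u$ conjugates $x_\alpha$ into $N_-$, so $g\in B_-\dot u\dot sB$. If $us>u$, we can take $z-z'$ to be a regular function of $g'\in\cR_{u,w'}$, namely the $x_\alpha$-coordinate of its factor in $N$. A computation in $\SL_2$ then gives
\[
g\in N_-\dot u\dot s\,s(t')N\ \text{ if }z=0,\qquad g\in N_-\dot u\,t'\alpha^\vee(\pm z)N\ \text{ if }z\ne0 .
\]

If $vs<v$, it follows that $\cR_{v,w}\cong\cR_{vs,w'}$, and that $\tau(g)=s(\tau(g'))$ up to a constant. If $vs>v$, then $\cR_{v,w}$ contains $\cR_{v,w'}\times\C^*$, on which $\tau(g)=\tau(g')\alpha^\vee(\pm z)^{-1}$. This subvariety has full dimension, so it is open and dense. As $\cR_{v,w}$ is smooth, the inclusion is surjective on $\pi_1$. In both cases the image of $\tau_*$ obeys the recursion of Lemma \ref{lem: recursion}, which proves the first claim.

The center acts trivially on $X$. So for $\la\in\La_{\ad}$ the path $r\mapsto e(r\la)x$, $0\le r\le1$, is a loop. By \eqref{eq: tau} its image under $\tau_*$ is $(w^{-1}-v^{-1})\la$.
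\end{proof}

\section{Applications}\label{sec: appl}

\subsection{Symplectic leaves for an arbitrary twist}

Recall the map $\phi_{v,w}$ and the group $A_{v,w}$ from \eqref{eq: A}. By Proposition \ref{prop: monodromy}, analytic continuation of one branch of $\frac{1}{2\pi\sqrt{-1}}\log\tau$ gives a single-valued map
\[
\bar\tau:X_{v,w}\to A_{v,w}.
\]

\begin{thm}\label{thm: leaves}
Let $\theta$ be any skew-symmetric operator on $\ft$, and let $w\in W^P$, $v\le w$.
\begin{enumerate}
\item[$(1)$] The stratum $X_{v,w}$ is a single $T$-orbit of symplectic leaves of $\pi^\theta$. The map $\bar\tau$ is surjective, and its fibers are exactly these leaves.
\item[$(2)$] If $\theta$ is rational, then $A_{v,w}$ is an algebraic torus of dimension $\dim\ker\phi_{v,w}$ and $\bar\tau$ is a smooth morphism. Moreover, $(X,\pi^\theta)$ has a stack of symplectic leaves.
\item[$(3)$] For $\pi_c$, where $c$ is a Coxeter element, $A_{v,w}$ is the cokernel of the endomorphism $w^{-1}-v^{-1}c$ of $T$. Its dimension is $\dim\ker(1-v^{-1}cw)$.
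\end{enumerate}
\end{thm}

\begin{proof}
$(1)$ Write $\phi=\phi_{v,w}$. Since $\fg_R\subset\Lie(B\times B_-)$, Lemma \ref{lem: algebroid} shows that $Y_{v,w}$ meets $X$ transversally and that $X_{v,w}$ is a union of leaves. By \eqref{eq: gR} and Lemma \ref{lem: tau}, the space $\fg_R\cdot x$ is the preimage of $\im\phi$ under $d\log\tau:T_xY_{v,w}\to\ft$. Hence the tangent space to the leaf through $x$ is the preimage of $\im\phi$ in $T_xX_{v,w}$.

Let $\widetilde X$ be the connected component of $\{(x,h)\in X_{v,w}\times\ft\mid\tau(x)=e(h)\}$ given by the chosen branch. By Proposition \ref{prop: monodromy}, it is a Galois covering of $X_{v,w}$ with group $\La_{v,w}$. Let $\psi:\widetilde X\to\ft/\im\phi$ send $(x,h)$ to the class of $h$. The additive group $\ft$ acts on $\widetilde X$ by
\[
\eta\cdot(x,h)=\big(e(\eta)x,\ h+(w^{-1}-v^{-1})\eta\big).
\]
The induced action on $\ft/\im\phi$ is transitive, because
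\begin{equation}\label{eq: trans}
\phi-(w^{-1}-v^{-1})\theta_+=v^{-1}.
\end{equation}
Choose a subspace $\ft'\subset\ft$ that acts simply transitively. Then $\widetilde X\cong\ft'\times\psi^{-1}(0)$. As $\widetilde X$ is connected, $\psi$ is a surjective submersion with connected fibers. These fibers are therefore the leaves of the lifted foliation. Their images are the leaves in $X_{v,w}$, and two fibers have the same image if and only if they differ by $\La_{v,w}$. This proves $(1)$.

$(2)$ By \eqref{eq: trans} and Proposition \ref{prop: monodromy}, $\La_{v,w}$ spans $\ft/\im\phi$. Since $\im\phi$ is a rational subspace, $A_{v,w}$ is a connected finite covering group of the torus $T/e(\im\phi)$. So it is a torus of the stated dimension. The map $\bar\tau$ lifts a morphism along a finite \'etale covering, so it is a morphism. It is smooth because $\psi$ is a submersion. Finally, $\fg_R$ is algebraic by \eqref{eq: gR}, so Theorem \ref{thm: fibration}$(3)$ applies.

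$(3)$ By \eqref{eq: cayley}, $\im\phi=(w^{-1}-v^{-1}c)\ft$. For $\la\in\La_{\ad}$ we have
\[
v^{-1}(1-c)\la=(w^{-1}-v^{-1}c)\la-(w^{-1}-v^{-1})\la\in\im\phi+\La_{v,w}.
\]
By Lemma \ref{lem: pair} these vectors fill out $\La$. Hence $A_{v,w}=\ft/(\La+\im\phi)$.
\end{proof}

\subsection{The moduli stack of symplectic leaves}

Fix an admissible pair $(\sigma,I)$, with $\Gamma$ and $\cG$ as in Section \ref{sec: equiv}. Composing $q:X\to\cM$ with the open immersion of Theorem \ref{thm: open}, we attach to $x=gP$ the equivariant torsor $E_x=E(g,g)$ on $C^2$.

\begin{thm}\label{thm: main}
The morphism $X\to\Bun^\Gamma_\cG(C^2)$, $x\mapsto E_x$, is smooth, so its image is an open substack $\cU$. One has $E_x\cong E_{x'}$ if and only if the leaves of $\pi_{\sigma,I}$ through $x$ and $x'$ differ by an element of the finite group $T^\sigma$.

If $\sigma=c$ is a Coxeter element, so that $\cU\subset\Bun^\Gamma_G(C^2)$, then the following hold.
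\begin{enumerate}
\item[$(1)$] The rigidification of $\cU$ along $Z$ is a stack of symplectic leaves of $(X,\pi_{c,I})$.
\item[$(2)$] Two points $gP$ and $g'P$ lie on the same leaf if and only if $E_{gP}\cong E_{g'P}$, and also if and only if the ordinary $G$-bundles $E'(g,g)$ and $E'(g',g')$ on $C^3$ are isomorphic.
\item[$(3)$] For $I=\emptyset$, the action of $T$ on $X$ descends to $\cU$. Its orbits are the images of the strata $X_{v,w}$, and the image of $X_{v,w}$ is a gerbe over the torus $A_{v,w}$.
\end{enumerate}
\end{thm}

\begin{proof}
The first two assertions follow from Theorems \ref{thm: fibration}$(1)$ and \ref{thm: open}, because $K=T^\sigma$ by Lemma \ref{lem: pair}.

For a Coxeter element $K=Z$. In Step 1 of the proof of Theorem \ref{thm: open}, this subgroup of $G^*$ corresponds to the central automorphisms of the bundles. So the rigidification of $\cU$ is the image of $X$ in $[(G^*/Z)\backslash Y]$, and $(1)$ follows from Theorem \ref{thm: fibration}$(2)$. Part $(2)$ follows from $(1)$ and Proposition \ref{prop: C3}.

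Let $I=\emptyset$. Then $G^*$ is normal in $B\times B_-$, and together with the diagonal copy of $T$ it generates $B\times B_-$. So $T$ acts on $\cM$, the map $q$ is equivariant, and by Lemma \ref{lem: tau} the orbits are the stacks $[G^*\backslash Y_{v,w}]$. By the same lemma and Theorem \ref{thm: leaves}$(3)$, $\tau$ induces a map of homogeneous spaces $Y_{v,w}\to A_{v,w}$ whose fibers are the $G^*$-orbits. This proves $(3)$.
\end{proof}

\begin{cor}
Let $G=\SL_n$, let $c$ be an $n$-cycle, and equip any partial flag variety $X$ with $\pi_c$. Let $p$ be the number of cycles of the permutation $v^{-1}cw$. Then the leaves in $X_{v,w}$ are the fibers of a smooth surjection onto a torus of dimension $p-1$. For $x\in X_{v,w}$, the equivariant vector bundle of rank $n$ associated with $E_x$ has exactly $p$ indecomposable summands.
\end{cor}

\begin{proof}
The first claim is a special case of Theorem \ref{thm: leaves}. By \eqref{eq: cayley} we have $\fs_{v,w}=\ker(1-v^{-1}cw)$. So the proof of Proposition \ref{prop: conormal} shows that $\Aut(E_x)$ has rank $p-1$. The automorphism group of the vector bundle then has rank $p$, and by the Krull--Schmidt theorem this rank is the number of summands.
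\end{proof}

For a Grassmannian and the element $c$ of Example \ref{ex: HP}, the first claim recovers the fibration of \cite[Theorem 7.1.2]{HP}.

\subsection{Necessity of the equivariant structure}

\begin{thm}\label{thm: nogo}
Let $G=\SL_n$, and assume one of the following:
\begin{enumerate}
\item[$(1)$] $X$ parametrizes flags of at least four proper nonzero subspaces, and the Poisson structure is $\pi_c$ with $c(j)=j-1\bmod n$;
\item[$(2)$] $X$ is the full flag variety, $n\ge2000$, and the Poisson structure is any twist $\pi^\theta$.
\end{enumerate}
Then some conormal Lie algebra $\fk_x$ fails to have property $(*)$. Consequently, for $C$ and $H$ as in Lemma \ref{lem: star}, no stack of symplectic leaves of $X$ is isomorphic to a substack of $\Bun_H(C)$. This remains true if one fixes the induced $H/[H,H]$-bundle or rigidifies along a central subgroup.
\end{thm}

\begin{proof}
In each of these stacks of bundles, the Lie algebra of an automorphism group is isomorphic to a central quotient of $H^0(C,\ad E)$. By Lemma \ref{lem: star}, it suffices to prove the first assertion. Suppose that every $\fk_x$ has property $(*)$.

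\medskip\noindent
\textbf{Case $(1)$}. The Levi factor $L$ has at least five blocks. Let $i_1<\dots<i_5$ be the first positions of the first five. Let $v$ and $w$ take the values
\[
v:\ 1,3,4,2,5,\qquad w:\ 3,4,5,2,1
\]
at these positions, and the values $6,\ldots,n$, in increasing order, at the others. Then $w\in W^P$. Also $v\le w$, since $13425\le34521$ in $S_5$.

The cycles of $v^{-1}cw$ have supports $\{i_1,i_4\}$, $\{i_2\}$, $\{i_3\}$ and the set of all other positions. Let $p_1,\ldots,p_4$ be the diagonal entries of an element of $\fs_{v,w}$ on these four sets. The twelve functions $p_i-p_j$, $i\ne j$, are distinct. By \eqref{eq: weights}, the weights that are differences of $p_1,p_2,p_3$ are
\[
p_1-p_2,\quad p_1-p_3,\quad p_2-p_3\quad(\text{from }w),\qquad p_2-p_1,\quad p_3-p_1\quad(\text{from }v),
\]
each with multiplicity one. Thus $\ell(p_1-p_2)=\ell(p_1-p_3)=0$ and $\ell(p_2-p_3)>0$, which is absurd.

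\medskip\noindent
\textbf{Case $(2)$}. View $v$ as the word $v(1)\cdots v(n)$, and use $\eta=vh$ as the variable on $\fs_{v,w}$. By \eqref{eq: weights}, two positions $i<j$ contribute the weight $\eta_{v(i)}-\eta_{v(j)}$ once if $w(i)<w(j)$, and once more if $v(i)>v(j)$. In particular they contribute it exactly once if $v$ and $w$ order these positions in the same way.

Suppose that $wv^{-1}$ is a product of disjoint transpositions whose roots $\gamma_1,\gamma_2,\ldots$ satisfy $(\theta\gamma_i,\gamma_j)=0$. Then
\begin{equation}\label{eq: span}
v\,\fs_{v,w}=\theta_-\big(\operatorname{span}(\gamma_1,\gamma_2,\ldots)\big).
\end{equation}
Indeed, $\xi=(w-v)h$ must lie in this span, and every $\xi$ in it satisfies $wv^{-1}\theta_-\xi=\theta_+\xi$.

Put $\omega(a,b,k)=(\theta(\eps_a-\eps_b),\eps_k-\eps_a)$. This function is alternating, and
\begin{equation}\label{eq: cocycle}
\omega(a,b,k)=\omega(l,b,k)+\omega(a,l,k)+\omega(a,b,l).
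\end{equation}
Up to a common additive constant, the entries of $\theta_-(\eps_a-\eps_b)$ are $-\hf$ at $a$, $\hf$ at $b$, and $\omega(a,b,k)$ at every other $k$.

\medskip\noindent
\textbf{Step 1}. Fix $a<b$ and put $t_k=\omega(a,b,k)$. Call a letter $k\neq a,b$ \emph{inner} if $a<k<b$, and \emph{outer} otherwise. Assume that $t_k=\pm\hf$ for all inner $k$. We claim that the nonzero numbers among the $t_k\pm\hf$, for outer $k$, all agree up to sign.

If not, there are two of them, $\la$ and $\la'$, with $\la'\ne\pm\la$ and $\la\ne\pm1$. Consider the words $v$ in which $a$ precedes $b$ and no inner letter stands between them, and let $w=(a\,b)v>v$. We evaluate the weights on the generator $\theta_-(\eps_a-\eps_b)$ of \eqref{eq: span}. The pair of letters $\{a,b\}$ contributes nothing. For inner $k$, the pairs $\{k,a\}$ and $\{k,b\}$ contribute only weights in $\{0,\pm1\}$. Every other pair contributes exactly once. In particular, for all these words, $\la$ and $\la'$ are weights up to sign. So $(*)$ gives $\la'/\la\in\Q$ and
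\[
\sgn\delta(\la')=\sgn(\la'/\la)\,\sgn\delta(\la).
\]

Any two of our words are connected by moves that interchange two adjacent letters or carry an inner letter across a subword $ab$. A move changes $\delta$ on at most one pair of opposite numbers, so it preserves $\delta(\la)$ or $\delta(\la')$. Hence $\sgn\delta(\la)$ is the same for all the words. The words $k_1\cdots k_{n-2}\,ab$ and $ab\,k_{n-2}\cdots k_1$ have opposite values of $\delta(\la)$, because $\la\ne\pm1$. So $\delta(\la)$ is always zero. But $\la$ equals $\eta_k-\eta_a$ or $\eta_k-\eta_b$ for an outer $k$, and interchanging these two letters changes $\delta(\la)$ by $\pm2$. This proves the claim.

\medskip\noindent
\textbf{Step 2}. We show that either $\theta=0$, or $\omega=\pm\hf$ on all triples of distinct letters. For $b=a+1$, Step 1 shows that the $t_k$ are either all zero or all in $\{\pm\hf\}$. The same alternative holds for every $a$, since $\omega(a,a+1,a+2)=\omega(a+1,a+2,a)$. In the first case $\theta$ kills all simple coroots, so $\theta=0$.

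In the second case we use induction on $b-a$. Let $b-a>1$. For inner $k$ we have $t_k=\omega(k,a,b)=\pm\hf$ by induction. For outer $k$, formula \eqref{eq: cocycle} with an inner $l$ shows that $t_k\in\hf+\Z$. Step 1 then forces $t_k=\pm\hf$.

\medskip\noindent
\textbf{Step 3}. Suppose that $\theta=0$. Take $v=1\,5\,2\,3\,4\,6\cdots n$ and $w=(1\,2)(3\,4)v>v$. By \eqref{eq: span}, $\eta$ runs over the vectors $(p_1,-p_1,p_2,-p_2,0,\ldots,0)$. Read along the word $v$, its entries are
\[
p_1,\ 0,\ -p_1,\ p_2,\ -p_2,\ 0,\ \ldots,\ 0 .
\]
The pairs of letters $\{1,2\}$ and $\{3,4\}$ contribute nothing, and all others contribute once. So $p_1$, $p_2$ and $p_1+p_2$ are weights, with $\delta(p_1)=2$ and $\delta(p_2)=\delta(p_1+p_2)=0$. This contradicts $(*)$.

\medskip\noindent
\textbf{Step 4}. Suppose that $\omega=\pm\hf$. Fix a letter $l$, declare it minimal, and for the other letters put $i\prec j$ if $\omega(l,i,j)=\hf$. By \eqref{eq: cocycle} this is a total order, and $\omega(i,j,k)=\hf$ whenever $i\prec j\prec k$.

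Let $r=\lfloor(n-4)/9\rfloor$. List the letters in the order $\prec$ as $a,I_1,b,I_2,a',I_3,b'$, where each set $I_j$ has at least $3r$ elements. The function $\omega(a,b,\cdot)$ is $-\hf$ on $I_1$ and $\hf$ on the remaining letters other than $a,b$. The same holds for $\omega(a',b',\cdot)$ with $I_3$ in place of $I_1$. In particular $(\theta(\eps_a-\eps_b),\eps_{a'}-\eps_{b'})=0$. So \eqref{eq: span} applies to $w=(a\,b)(a'\,b')v$. It shows that $\eta$ takes a constant value $p_j$ on $I_j$, and that $p_1-p_2$ and $p_3-p_2$ are linearly independent.

We arrange the letters in the classical pattern of nontransitive dice. Let $v$ begin with nine runs of $r$ letters, taken from $I_j$ for
\[
j=2,\ 1,\ 3,\ 1,\ 3,\ 2,\ 3,\ 2,\ 1 .
\]
At most $12$ letters remain. Put them at the end, with each of $\{a,b\}$ and $\{a',b'\}$ in adjacent positions and in increasing order. Then $v<w$. The pairs of letters within the first $9r$ positions contribute $5r^2-4r^2=r^2$ to each of
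\[
\delta(p_2-p_1),\qquad\delta(p_3-p_2),\qquad\delta(p_1-p_3).
\]
The other pairs change each of these numbers by at most $24n$, and $24n<r^2$ for $n\ge2000$. So $\ell$ is positive on three weights whose sum is zero. This contradiction completes the proof.
\end{proof}

\begin{rmk}
We have not tried to optimize the bound $2000$. Theorem \ref{thm: nogo} does not decide which varieties of two-step or three-step flags admit a description by ordinary bundles.
\end{rmk}

The following example illustrates the hypotheses of Theorems \ref{thm: leaves} and \ref{thm: main}.

\begin{example}
Let $G=\SL_3$ and $P=B$. Put $h_+=\operatorname{diag}(1,-2,1)$ and $h_-=\operatorname{diag}(1,0,-1)$. A twist is determined by the number $\kappa$ with $\theta h_+=\kappa h_-$. For the open stratum we have $\La_{1,w_0}=\La$ and $\im\phi_{1,w_0}=\C(h_+-2\kappa h_-)$. Hence its leaves are parametrized by
\[
A_{1,w_0}\cong\C\big/\big(\Z+\Z(\kappa+\hf)\big).
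\]
This is $\C^*$ for rational $\kappa$, a non-Hausdorff group for real irrational $\kappa$, and an elliptic curve for non-real $\kappa$. For $\kappa\notin\Q$ the stabilizer of a leaf is Zariski dense in $T$. The leaves are then Zariski dense in $X$ and of codimension one, so no algebraic stack of leaves exists.

Now take the standard structure, with $\sigma=-1$, and the stratum $X_{1,s_1}\cong\C^*$, whose leaves are points. Here $\La_{1,s_1}=\Z\alpha_1^\vee$ and $\La\cap\im\phi_{1,s_1}=\Z(\alpha_1^\vee+2\alpha_2^\vee)$. The sum of these lattices has index $2$ in $\La$, so each torsor $E_x$ on this stratum comes from two leaves. Thus the group $T^\sigma$ in Theorem \ref{thm: main} cannot be omitted for general $\sigma$.
\end{example}

\end{document}
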